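\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\vs}{\varsigma}

\begin{document}

\title{A classification of conserved charges\\ on multisymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
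Let a connected Lie group $G$ act on a multisymplectic manifold with a homotopy
co-momentum map. Ryvkin, Wurzbacher and Zambon proved that Lie algebra cycles give
globally conserved quantities if the Hamiltonian form is invariant. We assume only that
its differential is invariant. We show that the homology classes giving globally, resp.\
strictly, conserved quantities form modules over the homology of a maximal compact
subgroup, and we determine exactly which pairs of modules occur for complete flows, for
every $G$ and in every degree.

In particular we find the optimal conservation law for each of the three ways in which
$G$ may preserve the Hamiltonian. For an invariant Hamiltonian, every co-momentum map
is homotopic to one that takes all its values in globally conserved quantities and is
strictly conserved on boundaries.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

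Noether's principle turns the symmetries of a Hamiltonian system into constants of
motion. On a symplectic manifold it says that a co-momentum map takes values in the
functions that commute with an invariant Hamiltonian.

Now let $\omega$ be a closed non-degenerate $(n{+}1)$-form on $M$, and let $H$ be an
$(n{-}1)$-form with $dH=-\iota_v\omega$. Following Ryvkin, Wurzbacher and Zambon
\cite{RWZ}, a form $\alpha$ is \emph{locally}, \emph{globally} or \emph{strictly
conserved} if $\cL_v\alpha$ is closed, exact or zero. Similarly, an action of a Lie
algebra $\g$ preserves $H$ \emph{locally}, \emph{globally} or \emph{strictly} if
$\cL_{v_x}H$ is closed, exact or zero for all $x\in\g$. A homotopy co-momentum map
\cite{CFRZ} has components $f_k\colon\Lambda^k\g\to\Omega^{n-k}(M)$. The main result of
\cite{RWZ} states that $f_k(p)$ is globally conserved if $p$ is a cycle and $H$ is
strictly preserved. Under the two weaker hypotheses on $H$, that paper obtains local
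conservation for cycles and global conservation for boundaries. It also gives global
conservation for $k=1$ when $H$ is globally preserved.

Herman \cite{He} placed these results in a correspondence between conserved forms and
multivector symmetries, by restricting the co-momentum map to cycles. They reappear in
the same form in \cite[\S2.4.4]{Mi}, and a version for relative forms is given in
\cite{Dj}. To our knowledge their hypotheses and conclusions have not been improved.

We aim to decide which conservation laws hold for a given connected group $G$. Let $K$
be a maximal compact subgroup. The algebra $R=(\Lambda\fk)^K\cong H_\bullet(\fk)$ acts on
$H_\bullet(\g)$ through the wedge product. Put
\[
\cK=H_0(\g)\cdot R,\qquad \cK'=\big(H_0(\g)\oplus H_1(\g)\big)\cdot R ,
\]
so that $\cK$ is the image of $H_\bullet(\fk)$ in $H_\bullet(\g)$. Our first result is
the following (see Theorem \ref{thm:normal} and Corollary \ref{cor:table}).

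\medskip\noindent{\bf Theorem.}
Every co-momentum map $(f)$ is homotopic to a co-momentum map $(\hat f)$, independent of
$H$, such that $\hat f_k(p)$ is conserved as indicated in the table. The two middle rows
also hold for $(f)$ itself.
\begin{center}
\begin{tabular}{l|c|c|c}
\toprule
& $H$ locally & $H$ globally & $H$ strictly\\
& preserved & preserved & preserved\\
\hline
$p$ a boundary & strictly & strictly & strictly\\
$p$ a cycle, $[p]\in\cK$ & globally & globally & globally\\
$p$ a cycle, $[p]\in\cK'$ & locally & globally & globally\\
any $p\in\Lambda^k\g$ & locally & locally & globally\\
\bottomrule
\end{tabular}
\end{center}

The lower right entry removes the cycle condition from the main result of \cite{RWZ}:
the whole $L_\infty$-morphism $(\hat f)$ lands in the conserved observables. The middle
rows weaken the invariance condition. For instance, global preservation suffices for all
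cycles when $G=K\times\RR$ or when $G$ is the group of similarities of $\RR^m$. No such
gain over local preservation was expected in \cite[\S2.3]{RWZ}.

The table is optimal for each group and each individual cycle
(Corollary \ref{cor:sharp}). This follows from a classification. For $1\le k\le n$ let
$\cT_k$, resp.\ $\cS_k$, be the set of classes $[p]\in H_k(\g)$ such that
$\iota(v_p)\omega$ has a globally, resp.\ strictly, conserved primitive. Put
$\cT_0=H_0(\g)$ and $\cS_0=0$. Our main result is (see Theorem \ref{thm:main}):

\medskip\noindent{\bf Theorem.}
Fix a connected Lie group $G$ and $n\ge1$. Consider all connected $n$-plectic
$G$-manifolds that admit a co-momentum map, with a locally preserved Hamiltonian whose
flow is complete. The pairs $(\cS,\cT)$ that occur are exactly the pairs of graded
$R$-submodules $\cS\subset\cT$ of $H_\bullet(\g)/H_{>n}(\g)$, with $\cS_0=0$ and
$\cT_0=H_0(\g)$, such that one of the following holds:
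\begin{itemize}
\item[(a)] $\cS_n=\cT_n=H_n(\g)$;
\item[(b)] $\cT_n$ is a hyperplane in $H_n(\g)$, and $\cS_k=\cT_k$ for all $k\geq1$.
\end{itemize}
If $G=K\times\RR^a$, for instance if $G$ is compact or abelian, then the pairs that occur
on compact manifolds are exactly those satisfying (a).
\medskip

For other groups (a) remains necessary on compact manifolds. We do not know whether it
is sufficient.

Several ingredients are borrowed. The cohomological test for global conservation is
that of \cite[\S2.5]{RWZ}. Averaging $H$ over a compact group appears in
\cite[\S3.1]{RWZ}, and for compact $G$ it already yields the second row of the table. The
primitive that we use for boundaries is familiar from existence proofs for multi-moment
maps \cite{MS}. Contraction with invariant multivectors goes back to Koszul \cite{Ko},
and the topology of a compact group was applied to the existence of co-momentum maps in
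\cite{MiR}.

In \S\ref{sec:charges} we set up the notation and define $\cS$ and $\cT$. In
\S\ref{sec:laws} we prove the conservation laws and state the classification. In
\S\ref{sec:constr} we complete its proof by realizing all the pairs, first on
multicotangent bundles and then on compact manifolds. In \S\ref{sec:appl} we derive the
optimality of the table and apply the results to particular groups and flows.

\section{Charges in multisymplectic geometry}\label{sec:charges}

This section introduces the objects to be classified. Conventions are fixed in
\S\ref{subsec:conv}, the pair $(\cS,\cT)$ is defined in \S\ref{subsec:type}, and the
algebra $R$ is described in \S\ref{subsec:alg}.

\subsection{Co-momentum maps and charges}\label{subsec:conv}

Throughout, $n\geq1$ and $G$ is a connected Lie group with Lie algebra $\g$. Actions are
right actions, so the generators $x\mapsto v_x$ form a Lie algebra homomorphism. Forms of
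negative degree are zero; in particular a function is exact only if it vanishes. For
$p=x_1\wedge\dots\wedge x_k$ we write
$\iota_p=\iota(v_p)=\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}$ and
\[
\partial p=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\wedge x_1\wedge\dots\wedge\hat x_i\wedge\dots
\wedge\hat x_j\wedge\dots\wedge x_k .
\]
Note that $\iota_{p\wedge q}=\iota_q\iota_p$. The cycles, boundaries and homology of
$\partial$ are denoted by $Z_k(\g)$, $B_k(\g)$ and $H_k(\g)$. If a subalgebra
$\mathfrak h\subset\g$ preserves a form $\Omega$, then the extended Cartan formula
\cite[Lemma 3.4]{MS} gives
\begin{equation}\label{eq:cartan}
(-1)^k\,d\iota_p\Omega=\iota_{\partial p}\Omega+\iota_p\,d\Omega
\qquad\text{for }p\in\Lambda^k\mathfrak h .
\end{equation}
We set $\vs(k)=-(-1)^{k(k+1)/2}$, so that $\vs(k+1)=(-1)^{k+1}\vs(k)$.

\begin{defi}
Let $\omega$ be a closed invariant $(n{+}1)$-form on a $G$-manifold $M$. A
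\emph{co-momentum map} is a family of linear maps
$f_k\colon\Lambda^k\g\to\Omega^{n-k}(M)$, $1\le k\le n$, such that, with $f_0=f_{n+1}=0$,
\begin{equation}\label{eq:comom}
df_k(p)+f_{k-1}(\partial p)=-\vs(k)\iota_p\omega\qquad(1\le k\le n+1).
\end{equation}
Two co-momentum maps $(f)$ and $(\hat f)$ are \emph{homotopic} if
$f_k-\hat f_k=d\circ h_k-h_{k-1}\circ\partial$ for some linear maps
$h_k\colon\Lambda^k\g\to\Omega^{n-k-1}(M)$ with $h_0=0$.

A \emph{charge} of a cycle $p\in Z_k(\g)$, $1\le k\le n$, is a form $\alpha$ with
$d\alpha=-\vs(k)\iota_p\omega$.
\end{defi}

Equation \eqref{eq:comom} describes the $L_\infty$-morphisms from $\g$ to Rogers' algebra
of observables $L_\infty(M,\omega)$ that lift the action \cite{CFRZ,Ro}. Homotopic maps
differ by a coboundary in the complex of \cite{FLZ,RW}. For a cycle $p$, the form
$f_k(p)$ is a charge of $p$. Boundaries have charges in any case: by \eqref{eq:cartan},
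\begin{equation}\label{eq:bdry}
-\vs(k+1)\iota_q\omega\quad\text{is a charge of }\partial q,
\qquad\text{for all } q\in\Lambda^{k+1}\g .
\end{equation}

\subsection{The type of a system}\label{subsec:type}

\begin{defi}
A \emph{system} consists of a connected $G$-manifold $M$, a closed invariant
$(n{+}1)$-form $\omega$ that admits a co-momentum map, a locally preserved form
$H\in\Omega^{n-1}(M)$, and a vector field $v$ with $\iota_v\omega=-dH$. The system is
\emph{regular} if $v$ is complete and $\omega$ is non-degenerate, i.e.\
$Y\mapsto\iota_Y\omega$ is injective on every tangent space.
\end{defi}

We always write $\eta=\iota_v\omega=-dH$. Local preservation of $H$ means that $\eta$ is
invariant. The next lemma is essentially contained in \cite[\S2]{RWZ}.

\begin{lemma}\label{lem:basic}
In every system the following hold.
\begin{itemize}
\item[(i)] The form $\iota_p\omega$ is strictly conserved for every $p\in\Lambda^k\g$.
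\item[(ii)] A charge $\alpha$ of $p\in Z_k(\g)$ satisfies
\begin{equation}\label{eq:drift}
\cL_v\alpha=d\iota_v\alpha+\vs(k+1)\,\iota_p\eta .
\end{equation}
It is locally conserved, and it is globally conserved if and only if $\iota_p\eta$ is
exact.
\item[(iii)] $H$ is globally preserved if and only if $\iota_x\eta$ is exact for all
$x\in\g$. If $H$ is strictly preserved, then $\iota_p\eta$ is exact for every cycle $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\iota_v\iota_p\omega=(-1)^k\iota_p\eta$. Applying \eqref{eq:cartan} to $\eta$ and
to $\omega$ gives $d\iota_v\iota_p\omega=\iota_{\partial p}\eta$ and
$\iota_vd\iota_p\omega=-\iota_{\partial p}\eta$. Their sum is zero, which proves (i).

For (ii), we have $\iota_vd\alpha=-(-1)^k\vs(k)\iota_p\eta=\vs(k+1)\iota_p\eta$, and this
form is closed by \eqref{eq:cartan}.

The first claim of (iii) follows from $\cL_{v_x}H=d\iota_xH-\iota_x\eta$. The second is
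\eqref{eq:cartan} applied to $H$.
\end{proof}

By \eqref{eq:bdry} and Lemma \ref{lem:basic}(i), every boundary has a strictly conserved
charge. Since charges can be added, the conditions in the next definition depend only on
the class of $p$, and they define linear subspaces. Put
$\cH=\bigoplus_{k=0}^nH_k(\g)$.

\begin{framed}
\begin{defi}
The \emph{type} of a system is the pair $(\cS,\cT)$ of graded subspaces of $\cH$ given by
$\cS_0=0$, $\cT_0=H_0(\g)=\RR$ and, for $1\le k\le n$,
\begin{align*}
\cS_k&=\{[p] : p\text{ has a strictly conserved charge}\},\\
\cT_k&=\{[p] : p\text{ has a globally conserved charge}\}.
\end{align*}
\end{defi}
\end{framed}

Clearly $\cS\subset\cT$ and $\cS_n=\cT_n$. For $0\le k\le n$ we have $[p]\in\cT_k$ if and
only if $\iota_p\eta$ is exact, and then \emph{every} charge of $p$ is globally conserved.
By Lemma \ref{lem:basic}(iii), $H$ is globally preserved if and only if $\cT_1=H_1(\g)$.
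The main result of \cite{RWZ} says that $\cT=\cH$ when $H$ is strictly preserved.

\subsection{The module structure of Lie algebra homology}\label{subsec:alg}

Fix a maximal compact subgroup $K\subset G$, with Lie algebra $\fk$, and put
$R=(\Lambda\fk)^K$. We use the following classical facts.
\begin{itemize}
\item $K$ is connected, and the inclusion $K\to G$ is a homotopy equivalence \cite{Iw}.
\item $Z_l(\fk)=R_l\oplus B_l(\fk)$. Bi-invariant forms on $K$ are closed, and the
non-zero ones are not exact \cite{CE,Ko}.
\item $G$ acts trivially on $H_\bullet(\g)$ and on $H^\bullet(\g)$ \cite{CE,Ko}.
\end{itemize}
By averaging, every homology class of $\g$ contains a $K$-invariant cycle, and every
$K$-invariant boundary is the boundary of a $K$-invariant chain.

Let $p\in(\Lambda\g)^K$ and $q\in R$. In $\partial(p\wedge q)$, the terms that bracket a
factor of $p$ with a factor $y$ of $q$ add up to terms containing $\mathrm{ad}_y\,p=0$. As
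$\partial q=0$, we get $\partial(p\wedge q)=\partial p\wedge q$. Hence
\[
[p]\cdot q:=[p\wedge q]\qquad(p\text{ a $K$-invariant cycle},\ q\in R)
\]
makes $H_\bullet(\g)$ a graded right $R$-module. We regard $\cH$ as the quotient module
$H_\bullet(\g)/H_{>n}(\g)$. The submodules generated by $H_0(\g)$ and by
$H_0(\g)\oplus H_1(\g)$ are denoted by $\cK$ and $\cK'$.

\section{Conservation laws for homotopy co-momentum maps}\label{sec:laws}

We now prove the positive results. In \S\ref{subsec:normal} we pass from single charges
to co-momentum maps. In \S\ref{subsec:module} and \S\ref{subsec:top} we find two
restrictions on the type, and in \S\ref{subsec:class} we state that there are no others.

\subsection{A normal form for co-momentum maps}\label{subsec:normal}

This subsection uses only the infinitesimal action, and $\omega$ may be degenerate. Choose
splittings
\[
Z_k(\g)=B_k(\g)\oplus E_k,\qquad \Lambda^k\g=Z_k(\g)\oplus C_k ,
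\]
and let $\rho\colon B_k(\g)\to C_{k+1}$ be the inverse of $\partial|_{C_{k+1}}$. The
existence statement implicit in the next lemma is known \cite{MaR}; we need the formula.

\begin{lemma}\label{lem:assemble}
Let $\omega$ be closed and invariant, with $\iota_p\omega=0$ for all $p\in Z_{n+1}(\g)$.
For $1\le k\le n$ let $e_k$ be a linear map assigning a charge to each element of $E_k$.
Then
\[
\hat f_k(b+p+c)=-\vs(k+1)\iota_{\rho(b)}\omega+e_k(p)
\qquad(b\in B_k(\g),\ p\in E_k,\ c\in C_k)
\]
is a co-momentum map. If $e_k=f_k|_{E_k}$ for a co-momentum map $(f)$, then $(\hat f)$ is
homotopic to $(f)$.
\end{lemma}

\begin{proof}
On $Z_k(\g)$, equation \eqref{eq:comom} holds by \eqref{eq:bdry} if $k\le n$, and by
assumption if $k=n+1$. We have $C_1=0$. For $c\in C_k$ with $k\geq2$ we have
$\hat f_k(c)=0$ and $\hat f_{k-1}(\partial c)=-\vs(k)\iota_c\omega$, so \eqref{eq:comom}
holds on $C_k$ as well.

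For the last claim put $h_k(b+p+c)=-f_{k+1}(\rho(b))$. We check that
$f_k-\hat f_k=d\circ h_k-h_{k-1}\circ\partial$. On $B_k(\g)$ this is \eqref{eq:comom} for
$(f)$, evaluated at $\rho(b)$. On $E_k$ both sides vanish. On $C_k$ both sides equal
$f_k$.
\end{proof}

\begin{thm}\label{thm:normal}
Let $(f)$ be a co-momentum map. There is a homotopic co-momentum map $(\hat f)$ with the
following properties, for every locally preserved $H$ and every corresponding $v$. Let
$z\in Z_k(\g)$ and $c\in C_k$. Then $\hat f_k(z+c)$ is
\begin{itemize}
\item[(i)] always locally conserved,
\item[(ii)] globally conserved if and only if $[z]\in\cT_k$,
\item[(iii)] strictly conserved if $z\in B_k(\g)$.
\end{itemize}
For a fixed $v$ there is also a co-momentum map that satisfies (i) and (ii), and whose
value at $z+c$ is strictly conserved if and only if $[z]\in\cS_k$.
\end{thm}

\begin{proof}
Equation \eqref{eq:comom} with $k=n+1$ gives $\iota_p\omega=0$ on $Z_{n+1}(\g)$. So we may
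apply Lemma \ref{lem:assemble} with $e_k=f_k|_{E_k}$. The form
$\hat f_k(z+c)=\hat f_k(z)$ is a charge of $z$, and it is a contraction of $\omega$ if $z$
is a boundary. Thus (i)--(iii) follow from Lemma \ref{lem:basic}.

For the last claim, take a basis of $E_k\cong H_k(\g)$ that contains a basis of $\cS_k$.
Define $e_k$ on this basis, using strictly conserved charges on the basis of $\cS_k$.
\end{proof}

The observables that are conserved in any one of the three senses form an
$L_\infty$-subalgebra of $L_\infty(M,\omega)$ \cite[\S1.3]{RWZ}. Theorem \ref{thm:normal}
says when the action lifts to these subalgebras.

\begin{cor}\label{cor:lift}
Every system has a co-momentum map all of whose values are locally conserved. It has one
with all values globally conserved if and only if $\cT=\cH$. It has one with all values
strictly conserved if and only if $\cS=\cH_{\geq1}$.
\end{cor}

\begin{remark}
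In general $(f)$ has to be changed. If $f_{k+1}(q)$ is locally conserved, then
$f_k(\partial q)$ is strictly conserved, by \eqref{eq:comom} and
Lemma \ref{lem:basic}(i). The example in \cite[\S3.4]{RWZ} shows that the latter can fail
for a natural choice of $(f)$, even with $H$ strictly preserved.
\end{remark}

\subsection{Conserved charges from a maximal compact subgroup}\label{subsec:module}

\begin{thm}\label{thm:module}
In every system, $\cT$ is an $R$-submodule of $\cH$. If $v$ is $K$-invariant, in
particular if $\omega$ is non-degenerate, then so is $\cS$.
\end{thm}

\begin{proof}
Let $p$ be a $K$-invariant cycle, $q\in R_l$, and $\Omega$ an invariant form such that
$\iota_p\Omega=d\beta$. Since $\iota_p\Omega$ is $K$-invariant, it also equals
$d\bar\beta$, where $\bar\beta$ is the average of $\beta$ over $K$. We apply
\eqref{eq:cartan} to $\bar\beta$, with $\mathfrak h=\fk$ and $\partial q=0$:
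\begin{equation}\label{eq:key}
\iota_{p\wedge q}\Omega=\iota_q\,d\bar\beta=(-1)^l\,d\iota_q\bar\beta .
\end{equation}
Taking $\Omega=\eta$ proves the claim for $\cT$, including the case $p=1$.

For $\cS$, take $\Omega=\omega$ and a primitive $\beta$ with $\cL_v\beta=0$. If $v$ is
$K$-invariant, then $\cL_v$ commutes with averaging and with $\iota_q$. So
$\iota_q\bar\beta$ is strictly conserved, and by \eqref{eq:key} it is a charge of
$p\wedge q$ up to sign. Finally, if $\omega$ is non-degenerate, then $v$ is invariant
because $\omega$ and $\iota_v\omega$ are.
\end{proof}

\begin{cor}\label{cor:table}
Let $(f)$ be any co-momentum map of a system, and let $p\in Z_k(\g)$. Then $f_k(p)$ is
globally conserved if $[p]\in\cK$. If $H$ is globally preserved, the same holds for all
$[p]\in\cK'$.
\end{cor}

\begin{proof}
The submodule $\cT$ contains $H_0(\g)$. It contains $H_1(\g)$ if $H$ is globally
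preserved.
\end{proof}

Together with Theorem \ref{thm:normal} and Lemma \ref{lem:basic}(iii), this proves the
table in the introduction. Example \ref{ep:noinv} below shows that the corollary cannot be
obtained by replacing $H$ with a strictly preserved Hamiltonian.

\subsection{Charges that are functions}\label{subsec:top}

\begin{lemma}\label{lem:product}
Suppose that a diffeomorphism $M\cong\RR\times M_0$ carries $v$ to $\partial_t$. Then
$\cS=\cT_{\geq1}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a charge with $\cL_v\alpha=d\gamma$. Integrating the coefficients of
$\gamma$ from $0$ to $t$ gives a form $\beta$ with $\cL_v\beta=\gamma$. Then
$\alpha-d\beta$ is a strictly conserved charge of the same cycle.
\end{proof}

\begin{prop}\label{prop:top}
The subspace $\cT_n$ has codimension at most one in $H_n(\g)$. If $M$ is compact, then
$\cT_n=H_n(\g)$. If $\cT_n\neq H_n(\g)$ and $v$ is complete, then $\cS=\cT_{\geq1}$.
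\end{prop}

\begin{proof}
For $p\in Z_n(\g)$ the function $\iota_p\eta$ is closed, hence constant. So $\cT_n$ is the
kernel of a linear functional. If this functional is non-zero, then by \eqref{eq:drift} a
multiple $\tau$ of some charge satisfies $v(\tau)=1$. This is impossible on a compact
manifold. If $v$ is complete, with flow $\phi_t$, then $(t,m)\mapsto\phi_t(m)$ is a
diffeomorphism $\RR\times\tau^{-1}(0)\to M$, and Lemma \ref{lem:product} applies.
\end{proof}

\subsection{The classification}\label{subsec:class}

\begin{framed}
\begin{defi}\label{def:adm}
A pair of graded $R$-submodules $\cS\subset\cT$ of $\cH$, with $\cS_0=0$ and
$\cT_0=H_0(\g)$, is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $\cS_n=\cT_n=H_n(\g)$;
\item[(b)] $\cT_n$ is a hyperplane in $H_n(\g)$, and $\cS=\cT_{\geq1}$.
\end{itemize}
\end{defi}
\end{framed}

\begin{thm}\label{thm:main}
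Let $G$ be a connected Lie group and $n\geq1$.
\begin{itemize}
\item[(i)] The type of every regular system is admissible. It satisfies (a) if $M$ is
compact.
\item[(ii)] Every admissible pair is the type of a regular system on a multicotangent
bundle $\Lambda^nT^*Q$, with a free and proper action. If $\cT=\cH$, then $H$ can be
chosen strictly preserved.
\item[(iii)] If $G=K\times\RR^a$, then every admissible pair satisfying (a) is the type
of a regular system on a compact manifold.
\end{itemize}
\end{thm}

Part (i) follows from Theorem \ref{thm:module} and Proposition \ref{prop:top}. Parts (ii)
and (iii) are proved in the next section.

\begin{remark}
For $n=1$ the restriction in (i) is elementary. It says that
$x\mapsto v(f_1(x))$ is a character of $\g$ that vanishes on $\fk$.
\end{remark}

\section{Constructions and examples}\label{sec:constr}

In \S\ref{subsec:cocycles} we describe an admissible pair by finitely many cocycles. From
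these we build the systems required by Theorem \ref{thm:main}, on multicotangent bundles
in \S\ref{subsec:cot} and on compact manifolds in \S\ref{subsec:compact}.

\subsection{Cocycles adapted to an admissible pair}\label{subsec:cocycles}

Let $c\in\Lambda^j\g^*$ be a cocycle, that is, a form vanishing on $B_j(\g)$. We define a
graded subspace $\cA(c)\subset\cH$ by
\[
\cA(c)_k=\{[p] : c([p]\cdot q)=0\text{ for all }q\in R_{j-k}\}.
\]
In particular $\cA(c)_k=H_k(\g)$ for $k>j$.

Let $G$ act on itself by right translations. For $c\in\Lambda^j\g^*$ let $c^r$ be the
right-invariant form that equals $c$ at the identity. Equation \eqref{eq:cartan} gives
$d(c^r)=-(c\circ\partial)^r$. So $c^r$ is closed when $c$ is a cocycle.

\begin{lemma}\label{lem:exact}
If $c$ is a cocycle and $[p]\in\cA(c)_k$, then $\iota_pc^r$ is exact on $G$.
\end{lemma}

\begin{proof}
We may assume $k\le j$. By \eqref{eq:cartan}, the form $\iota_pc^r$ is closed and its de
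Rham class depends only on $[p]$. So we may take $p$ to be $K$-invariant. The pullback of
$\iota_pc^r$ to $K$ is then closed and right-invariant. Its value at the identity is the
cocycle $q\mapsto c(p\wedge q)$ of $\fk$. This cocycle vanishes on $R_{j-k}$, hence on all
of $Z_{j-k}(\fk)$, so it is a coboundary. Thus the pullback to $K$ is exact. The claim
follows because $K\to G$ is a homotopy equivalence.
\end{proof}

Now fix an admissible pair $(\cS,\cT)$. For each $1\le k\le n$ choose a basis of the
annihilator of $\cT_k$ in $H^k(\g)$, and extend it to a basis of the annihilator of
$\cS_k$. Represent all these classes by cocycles $c_i$ of degree $k_i$, for $i\in I$. Let
$I'\subset I$ index those that come from $\cT$. Since $\cS$ and $\cT$ are submodules,
\begin{equation}\label{eq:intersect}
\cT=\bigcap_{i\in I'}\cA(c_i),\qquad \cS=\cH_{\geq1}\cap\bigcap_{i\in I}\cA(c_i).
\end{equation}
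In case (a) of Definition \ref{def:adm} all $k_i$ are less than $n$. In case (b) we have
$I=I'$, and exactly one $k_i$ equals $n$.

\subsection{Systems on multicotangent bundles}\label{subsec:cot}

\begin{constr}\label{constr}
Let $Q$ be a connected $G$-manifold with $\dim Q\geq n$, and let $\xi=dh$ be an invariant
exact $n$-form on $Q$. Let $\pi\colon M=\Lambda^nT^*Q\to Q$ be the projection and $\theta$
the tautological $n$-form. The form $\omega=d\theta$ is non-degenerate. The lifted action
preserves $\theta$, so by \eqref{eq:cartan} the formula $f_k(p)=\vs(k+1)\iota_p\theta$
defines a co-momentum map.

Let $v$ be the vertical vector field with flow $\phi_t(m)=m+t\,\xi_{\pi(m)}$. Then
$\iota_v\theta=0$ and $\phi_t^*\theta=\theta+t\,\pi^*\xi$. Hence
$\eta=\cL_v\theta=\pi^*\xi$, and $H=-\pi^*h$ defines a regular system. Here $H$ is
strictly preserved if $h$ is invariant. For a cycle $p$, equation \eqref{eq:drift} gives
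\begin{equation}\label{eq:theta}
\cL_v\,\iota_p\theta=\iota_p\eta=\pi^*\iota_p\xi .
\end{equation}
\end{constr}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $r_i=n-k_i$. Let $N_i$ be the torus $\TT^{r_i}$ if $i\in I'$, and $\RR^{r_i}$
otherwise. Let $\mu_i$ be its standard volume form. If $r_i\geq1$, choose a closed ball
$D_i\subset N_i$, a point $o_i\notin D_i$, and a form $\tau_i=u_i\mu_i$ of integral $1$
supported in the interior of $D_i$. If $r_i=0$, then $N_i=\{o_i\}$ is a point and we put
$\tau_i=u_i=\mu_i=1$. Set
\[
Q=G\times\RR^n\times\prod_{i\in I}N_i,\qquad \xi=\sum_{i\in I}c_i^r\wedge\tau_i ,
\]
where $G$ acts on the first factor. The action is free and proper, and $\xi$ is invariant.

Let $p$ be a cycle with $[p]\in\cT_k$, $k\geq0$. We claim that
$\iota_p\xi=\sum_i(\iota_pc_i^r)\wedge\tau_i$ is exact. For $i\in I'$ the form
$\iota_pc_i^r$ is exact, by \eqref{eq:intersect} and Lemma \ref{lem:exact}. For
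$i\notin I'$ it is closed and $\tau_i$ is exact. This proves the claim.

Taking $p=1$, we see that $\xi$ is exact, so Construction \ref{constr} yields a regular
system. If $\cT=\cH$, then $I'$ is empty, and primitives of the $\tau_i$ give an invariant
primitive of $\xi$. In that case $H$ can be chosen strictly preserved. Let
$(\widetilde\cS,\widetilde\cT)$ be the type of the system. The claim shows that
$\cT\subset\widetilde\cT$, and three inclusions remain.

Let $\sigma_i\colon N_i\to M$ be the embedding into the zero section whose other
coordinates are the identity of $G$, the origin of $\RR^n$ and the points $o_j$. For
$p\in Z_{k_i}(\g)$ we have
\begin{equation}\label{eq:slice}
\sigma_i^*\iota_p\eta=c_i(p)\,\tau_i .
\end{equation}
Indeed, consider a summand with $j\neq i$. If $r_j\geq1$, then $\tau_j$ pulls back to
zero. If $r_j=0$, then $k_j=n>k_i$, so $\iota_pc_j^r$ has positive degree and pulls back
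to zero.

\smallskip\noindent\emph{The inclusion $\widetilde\cT\subset\cT$.}
If $[p]\notin\cT_k$, there is $i\in I'$ with $k_i=k$ and $c_i(p)\neq0$. By
\eqref{eq:slice}, $\iota_p\eta$ has non-zero integral over the closed manifold $N_i$. So
it is not exact.

In case (b) we are now done, because Proposition \ref{prop:top} gives
$\widetilde\cS=\widetilde\cT_{\geq1}=\cS$. From here on we assume (a), so that all
$r_i\geq1$.

\smallskip\noindent\emph{The inclusion $\widetilde\cS\subset\cS$.}
If $k\geq1$ and $[p]\notin\cS_k$, there is $i\in I$ with $k_i=k$ and $c_i(p)\neq0$. All
the functions $u_j$ vanish at the points of $\sigma_i(\partial D_i)$, and therefore so
does $v$. Suppose that $\alpha$ is a strictly conserved charge of $p$. Then
\eqref{eq:drift}, \eqref{eq:slice} and Stokes' theorem give
\[
\vs(k+1)\,c_i(p)=-\int_{D_i}\sigma_i^*d\iota_v\alpha
=-\int_{\partial D_i}\sigma_i^*\iota_v\alpha=0 ,
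\]
a contradiction.

\smallskip\noindent\emph{The inclusion $\cS\subset\widetilde\cS$.}
The forms $c_i^r\wedge\mu_i$ vanish nowhere and involve different factors $N_i$, so they
are pointwise linearly independent. Choose $n$-vector fields $Y_i$ on $Q$ dual to them.
Each $Y_i$ defines a fibrewise linear function $\ell_i$ on $M$, and
$v(\ell_i)=\pi^*\xi(Y_i)=\pi^*u_i$. Since $\cL_v$ annihilates all forms pulled back from
$Q$, we obtain
\[
\cL_v(\ell_i\,\pi^*\mu_i)=\pi^*\tau_i .
\]
Let $[p]\in\cS_k$. By \eqref{eq:intersect} and Lemma \ref{lem:exact}, we can write
$\iota_pc_i^r=db_i$ for every $i$, with forms $b_i$ on $G$. Put
$\beta=\sum_i\pi^*b_i\wedge\ell_i\,\pi^*\mu_i$. Then
\[
\cL_v\,d\beta=\pi^*d\sum_ib_i\wedge\tau_i=\pi^*\iota_p\xi .
\]
By \eqref{eq:theta}, $\vs(k+1)(\iota_p\theta-d\beta)$ is a strictly conserved charge of
$p$.
\end{proof}

The same construction gives the example announced after Corollary \ref{cor:table}.

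\begin{ep}\label{ep:noinv}
Let $u\neq0$ be a compactly supported function on $\RR^2$, let $\mu$ be the area form, and
define $w$ by $\iota_w\mu=-du$. Let $G=\RR\times S^1$ act on $Q=\RR^2\times S^1$ with
generators $w$ and $\partial_\phi$. Take $n=3$ and $\xi=\mu\wedge d\phi$. The forms $\xi$,
$\iota_w\xi=-d(u\,d\phi)$ and $\iota_{\partial_\phi}\xi=\mu$ are exact, so $H$ is globally
preserved. Here $\cK'=\cH$. Hence $f_2(p)$ is globally conserved for
$p=w\wedge\partial_\phi$.

However, $v$ has no strictly preserved Hamiltonian. Restricting one to the zero section
would give an invariant $h$ with $dh=\xi$. By \eqref{eq:cartan} we would have
$d\iota_ph=\iota_p\xi=du$, so $\iota_ph-u$ would be constant. But $\iota_ph$ vanishes at
all critical points of $u$, and $u$ has at least two critical values.
\end{ep}

\subsection{Systems on compact manifolds}\label{subsec:compact}

In this subsection $G=K\times\RR^a$, and $S^1=\RR/\mathbb Z$. Every homology class is
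represented by an element of $(\Lambda\g)^K=R\otimes\Lambda\RR^a$. Every cohomology class
is represented by a $K$-invariant cocycle, which we view as a bi-invariant form on
$K\times\TT^a$. For such a chain or cocycle, the superscript $(j)$ denotes the component
of degree $j$ in the $\RR^a$-direction.

\begin{lemma}\label{lem:block}
Let $c$ be a cocycle of degree $k$, with $1\le k<n$. There is a compact regular system of
type $(\cA(c)_{\geq1},\cH)$. If $1\in\cA(c)$, there is also one of type
$(\cA(c)_{\geq1},\cA(c))$. In both cases $v$ has a zero.
\end{lemma}

\begin{proof}
We may assume that $c$ is $K$-invariant. Put $(w_0,w_1,w_2)=(1,-2,1)$ in the first case
and $(w_0,w_1,w_2)=(-1,1,0)$ in the second.

\smallskip\noindent\emph{Step 1: a possibly degenerate system.}
Let
\[
X=K\times\TT^a\times S^1_z\times S^1_\psi\times\TT^{n-k-1},
\]
and let $\nu$ be the standard volume form of the last factor. Choose disjoint closed
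intervals $J_0<J_1<J_2$ in $(0,1)$. Choose smooth functions $u,s$ on $S^1_z$ such that $u$
equals $m$ on $J_m$ and $s$ is non-constant on each $J_m$. Let $K$ act by right
translations, and let $y\in\RR^a$ translate $\TT^a$ by $s(z)y$. The vector field
$v=u(z)\partial_\psi$ commutes with this action and has zeros.

The functions $1,s,\dots,s^a$ are linearly independent on each $J_m$. So there are smooth
functions $b_0,\dots,b_a$, supported in the interiors of the three intervals, with
\[
\int_{J_m}s^ib_j\,dz=w_m\delta_{ij}\qquad(0\le i,j\le a).
\]
We set
\[
\omega_1=\sum_jb_j(z)\,c^{(j)}\wedge dz\wedge d\psi\wedge\nu .
\]
This $(n{+}1)$-form is closed, and it is invariant because it contains the factor $dz$.
For a homogeneous $p\in R\otimes\Lambda\RR^a$ we have
\[
\iota_p\omega_1=F_p(z)\wedge dz\wedge d\psi\wedge\nu,\qquad
F_p=\sum_{i,j}s^ib_j\;\iota(p^{(i)})c^{(j)} .
\]
Here $F_p(z)$ is a family of bi-invariant, hence closed, forms on $K\times\TT^a$, and
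\[
\int_{J_m}F_p\,dz=w_m\gamma_p,\qquad \gamma_p:=\sum_j\iota(p^{(j)})c^{(j)} .
\]
The form $\gamma_p$ is a bi-invariant form on $K$, with $\gamma_p(q)=c(p\wedge q)$ for
$q\in R$. So it vanishes if $[p]\in\cA(c)$, and it is not exact otherwise.

As $w_0+w_1+w_2=0$, we can write $F_p=\Phi_p'$ with a periodic family $\Phi_p$ of
bi-invariant forms. Then $\Phi_p\wedge d\psi\wedge\nu$ is, up to sign, a primitive of
$\iota_p\omega_1$. Contractions of $\omega_1$ with more than $k$ generators vanish. Hence a
co-momentum map exists, by Lemma \ref{lem:assemble}.

Next, the form $\iota_p\iota_v\omega_1=\pm uF_p\wedge dz\wedge\nu$ is cohomologous to
\[
\pm(w_1+2w_2)\,\gamma_p\wedge dz\wedge\nu .
\]
In the first case it is always exact. In the second case it is exact if and only if
$[p]\in\cA(c)$. In both cases $p=1$ shows that $\iota_v\omega_1$ is exact, and this form is
invariant. So we have a system on $X$, and its space $\cT$ is as required.

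\smallskip\noindent\emph{Step 2: the space $\cS$.}
Let $p$ have positive degree. If $\gamma_p=0$, we can choose $\Phi_p$ supported in
$J_0\cup J_1\cup J_2$, where $du=0$. Then
$\cL_v(\Phi_p\wedge d\psi\wedge\nu)=\Phi_p\wedge du\wedge\nu=0$, so $[p]\in\cS$.

Now let $\gamma_p\neq0$, and suppose that $d\beta=\iota_p\omega_1$ with $\cL_v\beta=0$.
Rotations of $\psi$ preserve $v$ and $\iota_p\omega_1$. After averaging over them we may
assume that $\cL_{\partial_\psi}\beta=0$. Then $\beta_1=\iota_{\partial_\psi}\beta$
satisfies
\[
du\wedge\beta_1=\cL_v\beta=0,\qquad d\beta_1=\pm F_p\wedge dz\wedge\nu .
\]
Choose $z_0$ between $J_0$ and $J_1$, and $z_1$ between $J_1$ and $J_2$, such that $u'$ is
non-zero at both points. By the first equation, $\beta_1$ pulls back to zero on the level
sets $z=z_0$ and $z=z_1$. Choose a smooth cycle $C$ in $K$ with $\int_C\gamma_p\neq0$.
Apply Stokes' theorem to $\beta_1$ on $C\times[z_0,z_1]\times\TT^{n-k-1}$, keeping the
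other coordinates fixed. This gives $w_1\int_C\gamma_p=0$, a contradiction. Hence
$\cS=\cA(c)_{\geq1}$.

\smallskip\noindent\emph{Step 3: non-degeneracy.}
Choose finitely many functions $\chi$ on $S^1_z$ whose derivatives have no common zero
and satisfy
\[
\int s\chi'\,dz=\int u\chi'\,dz=0 .
\]
This is possible by compactness, because evaluation at a point is not a linear
combination of the integrals against $1$, $s$ and $u$. Let $\kappa$ run through a
right-invariant coframe of $K$ and the coordinate $1$-forms of $\TT^a$, $S^1_\psi$ and
$\TT^{n-k-1}$. For each pair $(\kappa,\chi)$ take a copy of $\TT^{n+1}$, with volume form
$\mu_{\kappa,\chi}$ and with a non-zero constant $(n{-}1)$-form $\lambda_{\kappa,\chi}$.
Let $W$ be the product of these tori, on which $G$ and the flow act trivially. On
$M=X\times W$ put
\[
\omega=\omega_1+\omega_0,\qquad
\omega_0=\sum_{\kappa,\chi}\big(d(\chi\kappa)\wedge\lambda_{\kappa,\chi}
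+\mu_{\kappa,\chi}\big).
\]

Suppose that $\iota_Y\omega=0$. The part of degree $n$ along $W$ shows that $Y$ is tangent
to $X$. Since $n\geq2$, the forms $\lambda_{\kappa,\chi}$ have positive degree and are
independent. So $\iota_Yd(\chi\kappa)=0$ for all $\kappa$ and $\chi$. Evaluating on
$\partial_z$ gives $\chi'\kappa(Y)=0$, so $Y$ is a multiple of $\partial_z$. Then
$dz(Y)\,\chi'\kappa=0$, which forces $Y=0$. Thus $\omega$ is non-degenerate.

It remains to see that adding $\omega_0$ does not change the type. All summands of
$\omega_0$ are closed and invariant, and their contractions with $n+1\geq3$ generators
vanish. Only three kinds of summands have a non-zero contraction with $v$ or with a
generator.
\begin{itemize}
\item If $\kappa$ comes from $K$, then $\iota_v$ annihilates the summand. Its primitive
$\chi\kappa\wedge\lambda_{\kappa,\chi}$ is invariant under $G$ and $v$, and the
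contractions of this primitive with cycles give strictly conserved charges.
\item If $\kappa$ comes from $\TT^a$, the only non-zero contractions are those with one
generator, and they are multiples of $s\chi'\,dz\wedge\lambda_{\kappa,\chi}$. This form
has a strictly conserved primitive, namely a function of $z$ times
$\lambda_{\kappa,\chi}$.
\item If $\kappa=d\psi$, only the contraction with $v$ can be non-zero. It equals
$-u\chi'\,dz\wedge\lambda_{\kappa,\chi}$, which is exact.
\end{itemize}
So $\iota_v\omega_0$ is exact and invariant, and every cycle has a strictly conserved
charge for $\omega_0$. By Lemma \ref{lem:assemble}, $(M,\omega,v)$ defines a system, and
its type equals that of $(M,\omega_1,v)$. Pulling charges back from $X$, and restricting
them to a slice $X\times\{\mathrm{pt}\}$, shows that this is the type found in Steps 1
and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
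If $I$ is empty, take $\TT^{n+1}$ with its volume form, the trivial action and $H=0$.
Otherwise apply Lemma \ref{lem:block} to each $c_i$, using the second case for $i\in I'$
and the first case for $i\notin I'$. This gives compact regular systems $M_i$. Form their
product, with the diagonal action, and with the sums of the forms $\omega_i$, of the
Hamiltonians and of the co-momentum maps. It is a compact regular system.

A sum of conserved charges on the factors is a conserved charge on the product, in the
same sense. Conversely, fix a zero of the Hamiltonian vector field in every factor except
$M_i$. The resulting copy of $M_i$ is tangent to $v$. For a cycle $p$ of degree at most
$n$, the form $\iota_p\omega$ pulls back to $\iota_p\omega_i$ on this copy. So conserved
charges restrict to conserved charges. The type of the product is therefore the
intersection of the types of the factors. By \eqref{eq:intersect} it equals $(\cS,\cT)$.
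\end{proof}

\section{Applications of the classification}\label{sec:appl}

In \S\ref{subsec:sharp} we show that the table in the introduction cannot be enlarged, and
we evaluate it for some groups. In \S\ref{subsec:strict} we discuss strict conservation.

\subsection{Optimal hypotheses for a given group}\label{subsec:sharp}

\begin{cor}\label{cor:sharp}
Let $1\le k\le n$ and $p\in Z_k(\g)$.
\begin{itemize}
\item[(i)] If $[p]\notin\cK$, there is a regular system in which no charge of $p$ is
globally conserved.
\item[(ii)] If $[p]\notin\cK'$, there is such a system with $H$ globally preserved.
\item[(iii)] If $k<n$ and $p$ is not a boundary, there is a regular system with $H$
strictly preserved in which no charge of $p$ is strictly conserved.
\end{itemize}
\end{cor}

\begin{proof}
Let $\mathcal P$ be $\cK$, $\cK'$ or $\cH$ in the three cases, and put
$\cT_j=\mathcal P_j$ for $j<n$. If $k<n$, put $\cS_n=\cT_n=H_n(\g)$ and $\cS_j=0$ for
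$j<n$. If $k=n$, let $\cT_n$ be a hyperplane that contains $\mathcal P_n$ but not $[p]$,
and put $\cS=\cT_{\geq1}$. These pairs are admissible, and in case (ii) we have
$\cT_1=H_1(\g)$. Now apply Theorem \ref{thm:main}(ii).
\end{proof}

The restriction $k<n$ in (iii) is necessary, since global and strict conservation agree
for functions.

\begin{cor}
The group $G$ is compact if and only if, for every $n$ and in every system, all charges
are globally conserved.
\end{cor}

\begin{proof}
By Corollaries \ref{cor:table} and \ref{cor:sharp}, the second condition says that
$H_\bullet(\fk)\to H_\bullet(\g)$ is onto. This is clear if $G=K$. Conversely, surjectivity
in degree one gives $\g=\fk+[\g,\g]$. Hence $\operatorname{tr}\mathrm{ad}_x=0$ for all
$x\in\g$, and so $H_{\dim\g}(\g)\neq0$. Surjectivity in this degree forces $\fk=\g$.
\end{proof}

\begin{ep}
For $G=K\times\RR$ we have $H_\bullet(\g)=R\otimes\Lambda\RR$, so $\cK'=\cH$. Thus all
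charges are globally conserved as soon as $H$ is globally preserved.

The same holds for the similarity group $(SO(m)\times\RR_{>0})\ltimes\RR^m$. Indeed, the
generator of dilations acts diagonalizably on $\Lambda\g$ and trivially on homology. The
homology is therefore that of the weight zero subcomplex
$\Lambda(\mathfrak{so}(m)\oplus\RR)$.

The answer depends on the group and not only on its Lie algebra. Let $n\geq2$. Then the
weakest of the three hypotheses that makes all charges globally conserved is local
preservation for $\TT^2$, global preservation for $S^1\times\RR$, and strict preservation
for $\RR^2$.
\end{ep}

\begin{ep}
Let $G=SO(m)\ltimes\RR^m$ with $m\geq2$. Then $(\Lambda\g,\partial)$ is the homology
complex of $\fk$ with coefficients in $\Lambda\RR^m$. Non-trivial irreducible summands of
the coefficients contribute no homology \cite{CE}. So $H_\bullet(\g)$ is the free
$R$-module on $1$ and on the class of $p=e_1\wedge\dots\wedge e_m$. For $n<m$, local
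preservation makes all charges globally conserved. For $n\geq m$, they are all globally
conserved if and only if the single form $\iota_pdH$ is exact.
\end{ep}

\subsection{Strict conservation and circulation}\label{subsec:strict}

Let $\Sigma$ be a compact oriented manifold, and let $\sigma_t\colon\Sigma\to M$ move with
the flow of $v$. The integral $\int_\Sigma\sigma_t^*\alpha$ is constant if $\alpha$ is
globally conserved and $\Sigma$ has no boundary. If $\alpha$ is strictly conserved, it is
constant even when $\Sigma$ has a boundary \cite[\S4.1]{RWZ}. By Corollary \ref{cor:lift},
this stronger circulation law holds for all components of a suitable co-momentum map
whenever $\cS=\cH_{\geq1}$. We give two situations in which this happens.

\begin{ep}
Let $\g$ be semisimple, so that $H_1(\g)=H_2(\g)=0$. For $n\le2$ every system has a
strictly conserved co-momentum map. This includes the $SL_2(\RR)$-system of
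\cite[\S3.4]{RWZ}, where the failure of strict conservation is therefore due only to the
choice of $(f)$. For $n=3$ we have $\cS_3=\cT_3$. So the same conclusion holds if $H$ is
strictly preserved, if $G$ is compact, or if $M$ is compact.
\end{ep}

\begin{prop}
Consider a system in which $v$ is complete and preserves a Riemannian metric. Then
$\cS=\cT_{\geq1}$. If $M$ is compact, then $\cS=\cH_{\geq1}$.
\end{prop}

\begin{proof}
The isometry group is a Lie group that acts smoothly and properly on $M$, and it is
compact if $M$ is \cite{KN}. A one-parameter subgroup of a Lie group either has compact
closure or is a closed subgroup isomorphic to $\RR$.

In the first case the closure of the flow preserves every form $\iota_p\omega$, by
Lemma \ref{lem:basic}(i) and continuity. Averaging any charge over this closure gives a
strictly conserved charge, so $\cS=\cH_{\geq1}$. In the second case $\RR$ acts properly,
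hence freely. The principal $\RR$-bundle $M\to M/\RR$ is trivial, and
Lemma \ref{lem:product} applies.
\end{proof}

For example, let $\omega$ be a closed $G_2$-structure whose metric is complete. Every
Hamiltonian vector field preserves this metric and is therefore complete. So a system on
$(M,\omega)$ with $\cT=\cH$, in particular one with $H$ strictly preserved, has a
co-momentum map all of whose values are strictly conserved.

\end{document}
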